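# The tight lower bound for multicolor discrepancy, by folding a list in half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manurangsi and Meka proved that for every $p\in(0,1)$ some hypergraph with $n$ edges has $p$-weighted discrepancy at least $\sqrt{n-1}/16$. The same bound follows for $k$-color discrepancy, for every $k\ge2$. We give a self-contained proof, with the bound $\sqrt n/12$, that uses no linear algebra and no probability. It rests on one observation: the two halves of a list of numbers can be either added or subtracted so that the sum of squares does not decrease.

## 1. Background and statement

Let $\mathcal H$ be a hypergraph on a finite vertex set $V$, with empty and repeated edges allowed. Fix $p\in(0,1)$. Given $S\subseteq V$, define the *error* of a set $X\subseteq V$ as
$$e(X)=|S\cap X|-p|X|.$$
Errors add over disjoint unions. The *$p$-weighted discrepancy* of $\mathcal H$ is
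$$\operatorname{wdisc}_p(\mathcal H)=\min_{S\subseteq V}\ \max_{E\in\mathcal H}|e(E)|.$$
Its *$k$-color discrepancy* is
$$\operatorname{disc}(\mathcal H,k)=\min_{V=S_1\sqcup\dots\sqcup S_k}\ \max_{1\le c\le k}\ \max_{E\in\mathcal H}\Bigl||S_c\cap E|-\frac{|E|}{k}\Bigr|.$$
Each color class is a candidate for $S$, so $\operatorname{disc}(\mathcal H,k)\ge\operatorname{wdisc}_{1/k}(\mathcal H)$.

### Previous results

For hypergraphs with $n$ edges, both quantities are $O(\sqrt n)$, uniformly in $p$ and $k$ [Sp, LSV, DS]. For two colors, the matching lower bound comes from Hadamard matrices and goes back to Olson and Spencer [OS].

For $k$ colors, Doerr and Srivastav [DS] proved a lower bound of $\Omega(\sqrt{n/k})$. Caragiannis, Larsen and Shyam [CLS] improved it to $\Omega(\sqrt{n/\log k})$. For weighted discrepancy with $p\le 1/2$, Manurangsi and Suksompong [MS] proved $\Omega(\sqrt{pn})$.

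Manurangsi and Meka [MM] closed both gaps. Their main theorem gives, for all $p\in(0,1)$ and $n\ge1$, a hypergraph with $n$ edges and
$$\operatorname{wdisc}_p(\mathcal H)\ge\frac{\sqrt{n-1}}{16}.$$
Their proof duplicates the columns of a $0/1$ Hadamard matrix and applies a norm inequality quoted from [Ch, CNN]. It is the simplest previous proof I know. Later work quotes the theorem [CDNS] or builds on the construction [SSCK].

### What is new

The contribution of this note is a more elementary proof, which invokes no outside result. It proves the following statement.

> **Theorem.** For every $p\in(0,1)$ and every integer $n\ge2$, there is a hypergraph $\mathcal H$ with at most $n$ edges such that
> $$\operatorname{wdisc}_p(\mathcal H)>\frac{\sqrt n}{12}.$$
> In particular, for every $k\ge2$, the choice $p=1/k$ gives $\operatorname{disc}(\mathcal H,k)>\sqrt n/12$.

This contains the main theorem of [MM] and its multicolor corollary in full. Their bound is $0$ when $n=1$. For $n\ge2$, repeat an edge until there are exactly $n$ edges. The incidence matrix is then a $0/1$ matrix with $n$ rows, as in their formulation.

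## 2. The proof

**Folding.** To *fold* a list of even length with a sign $\varepsilon\in\{+1,-1\}$ is to make the replacement
$$(u_1,\dots,u_r,\ v_1,\dots,v_r)\ \longmapsto\ (u_1+\varepsilon v_1,\ \dots,\ u_r+\varepsilon v_r).$$
This changes the sum of squares by $2\varepsilon\sum_i u_iv_i$. So *for one of the two signs, the sum of squares does not decrease.*

**The vertices.** Choose a positive integer $t$ such that $pt$ is at distance at least $1/3$ from every integer. (If $1/3\le p\le2/3$, take $t=1$. Otherwise the multiples of $p$ go around the circle $\mathbb R/\mathbb Z$ in equal nonzero steps shorter than $1/3$, so they cannot jump over the arc $[1/3,2/3]$.) Choose $N=2^d$ with $n/4<N\le n/2$. The vertex set consists of $N$ disjoint blocks $B_1,\dots,B_N$, each of size $t$.

**The edges.** Folding a list of variables $(y_1,\dots,y_N)$ a total of $d$ times leaves one expression $\pm y_1\pm\dots\pm y_N$. Let $P$ be the union of the blocks $B_i$ for which $y_i$ gets a plus, and let $Q$ be the union of the others. Take as edges the sets $P$ and $Q$ from all $2^d$ choices of the $d$ signs. This gives $2N\le n$ edges.

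**The bound.** Given any vertex set $S$, put $y_i=e(B_i)=|S\cap B_i|-pt$. By the choice of $t$, each $|y_i|\ge1/3$, so $\sum_i y_i^2\ge N/9$. Fold this list $d$ times, never decreasing the sum of squares. The one remaining number equals $e(P)-e(Q)$ for two edges $P$ and $Q$, and its square is at least $N/9$. Hence
$$\max\{|e(P)|,|e(Q)|\}\ \ge\ \frac{\sqrt N}{6}\ >\ \frac{\sqrt n}{12}.\qquad\blacksquare$$

## 3. Comparison and credit

The square root now has a direct explanation. There are $N$ blocks, each with an unavoidable constant error. Folding collects their total squared error into a single number. It uses only $\log_2N$ binary choices, so we can afford two edges for every possible outcome. For example, when $N=4$ the folds are
$$(y_1,y_2,y_3,y_4)\mapsto(y_1+\varepsilon y_3,\ y_2+\varepsilon y_4)\mapsto y_1+\varepsilon' y_2+\varepsilon y_3+\varepsilon\varepsilon' y_4 .$$

Written out from first principles, the proof in [MM] has four ingredients.

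1. Construct a normalized Hadamard matrix $H$ and verify that $H^{\mathsf T}H=nI$.
2. Pass to the $0/1$ matrix $W=(J+H)/2$, where $J$ is the all-ones matrix. The columns are no longer orthogonal, and one proves the lemma $\|Wz\|_2^2\ge\frac n4\sum_{i\ge2}z_i^2$ from [Ch, CNN].
3. Duplicate each vertex $t$ times, so that the target $pt$ is far from every integer.
4. Average over the rows to turn the $\ell_2$ bound into an $\ell_\infty$ bound.

Ingredient 3 is the key idea of Manurangsi and Meka, and I keep it. Ingredients 1, 2 and 4 are replaced by the choice of a sign in $2\varepsilon\sum_i u_iv_i$. Taking both $P$ and its complement $Q$ as edges is a standard device, used for instance in [MS].

The underlying set system is the familiar one. The $N$ sign patterns are the rows of Sylvester's Hadamard matrix. However, the proof neither establishes nor uses their orthogonality. It never compares two patterns or sums over them. It counts the patterns and follows one of them. As a by-product, it finds an edge with large error from the block counts $|S\cap B_i|$ in $O(N+N/2+\cdots)=O(N)$ arithmetic operations.

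Greedy folding is not new as an algorithm. It follows a single branch of the fast Walsh–Hadamard transform, and such greedy versions are used for Reed–Muller covering codes (see [Q, §3.2]). It can also be read as the method of conditional expectations on a pairwise independent sample space, as in Luby [Lu]. The point here is that the folding rule alone both defines the hypergraph and proves the bound, with none of that theory.

## 4. Optional: better constants

This section is not needed for the theorem. It shows that the same argument gives better constants with slightly more bookkeeping. Similar gains could be obtained by tuning the matrix proof.

> **Proposition.** Let $n\ge1$. For every $p\in(0,1)$, some hypergraph with at most $n$ edges has $p$-weighted discrepancy at least $\sqrt{n/72}$. For every $k\ge2$, some hypergraph with at most $n$ edges has $k$-color discrepancy at least $\sqrt n/6$.

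*Proof.* Let $M$ be the largest integer of the form $2^d-1$ with $M\le n$. Then $2M+1>n$, so $M\ge n/2$. Take blocks $B_1,\dots,B_M$ of size $t$, with $t$ as in Section 2.

Fold the list of variables $(y_0,y_1,\dots,y_M)$ a total of $d$ times. The variable $y_0$ always gets a plus. Let $Q$ be the union of the blocks whose variables get a minus, and take the nonempty sets $Q$ as edges. Choosing all $d$ signs positive gives $Q=\varnothing$, so there are at most $M\le n$ edges.

Given $S$, put $y_i=e(B_i)$ for $i\ge1$, and put $y_0=-(y_1+\dots+y_M)$. The entries sum to zero, so the number left after folding is $-2e(Q)$. Folding without decreasing the sum of squares therefore gives a set $Q$ with
$$4e(Q)^2\ \ge\ \sum_{i=1}^M e(B_i)^2. \tag{$*$}$$
The right side is at least $M/9\ge n/18>0$. So $Q$ is nonempty, hence an edge, and $|e(Q)|\ge\sqrt{n/72}$.

For $k$ colors, take $p=1/k$ and $t=\lfloor k/2\rfloor$, so that $\mu=t/k$ lies in $[1/3,1/2]$. Fix a coloring. If a block has $z_c$ vertices of color $c$, then $\sum_c z_c=k\mu$ and $z_c^2\ge z_c$. Thus
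$$\sum_{c=1}^k(z_c-\mu)^2=\sum_{c=1}^k z_c^2-k\mu^2\ \ge\ k\mu(1-\mu)\ \ge\ \frac{2k}{9}.$$
Summing over the blocks shows that some color class $S$ has $\sum_i e(B_i)^2\ge2M/9\ge n/9$. For this class, $(*)$ gives an edge $Q$ with $|e(Q)|\ge\sqrt n/6$. $\blacksquare$
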